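\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\din}{\partial_{\mathrm{in}}}

\title{\textbf{Multi-excited random walks and the ends of a transitive graph}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Volkov conjectured, and Basdevant and Singh proved, that a bounded number of cookies per vertex cannot make simple random walk on a regular tree recurrent. We show that the transitive graphs on which this holds for every placement of the cookies are exactly those with infinitely many ends. On such a graph, the walk stays transient even when the modified steps are chosen with knowledge of the future. On every other transitive graph, amenable or not, two cookies per vertex can make it recurrent. We also prove that, on any transitive graph of exponential growth, the walk is transient in every stationary uniformly elliptic environment, whatever the number of cookies.
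\end{abstract}

{\small\noindent{\bf A.M.S. Classification. } 60K35, 60K37, 60G50, 20F65}

\section{Introduction}

Benjamini and Wilson \cite{BW} considered a walk on $\Z^m$ which is given a drift whenever it stands at a site for the first time. Zerner \cite{Z05,Z06} allowed several excitations per site, pictured as a pile of cookies of which the walker eats one at each visit. On $\Z$, the recurrence of this multi-excited walk is well understood (\emph{c.f.} \cite{KZ08} and the survey \cite{KZ13}). On other graphs, a basic question is whether a limited supply of cookies can destroy the transience of simple random walk.

Two opposite answers are known. On regular trees, Volkov \cite{V} proved transience for one cookie, and for two cookies which send the walker back towards the root. He conjectured that the same holds for any number of cookies. This was established by Basdevant and Singh \cite{BS}, and general trees were studied later in \cite{CHK,MN}. On $\Z^m$, one cookie per site pushing towards the origin makes the walk recurrent in every dimension. This result goes back to Kozma; Bou-Rabee, Nguyen, Peres and Singh \cite{BNPS} recently gave a proof which also identifies the shape of the range.

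The arguments on trees use a branching structure of the local times which is lost in the presence of cycles, and those on $\Z^m$ use the Euclidean Green function. For graphs such as hyperbolic tilings, we know of no earlier result allowing cookies of arbitrary strength. Weak interactions are known to preserve transience on nonamenable graphs (\emph{c.f.} \cite{CT} for once-reinforced walk), so one might expect nonamenability to be the dividing line. It is not. In this paper, we answer the question on all transitive graphs, and the answer depends only on the number of ends.

\subsection{The model}

Throughout, $G=(V,E)$ is an infinite, connected, vertex-transitive graph of finite degree $d$, with a fixed vertex $o$. We write $B(A,r)$ for the set of vertices within distance $r$ of $A$. We denote by $\partial A$ the set of edges with exactly one endpoint in $A$, and by $\din A$ the set of their endpoints in $A$. The number of \emph{ends} of $G$ is the supremum, over finite sets $A$, of the number of infinite components of $G\setminus A$. It equals $1$, $2$ or $\infty$, and simple random walk is recurrent when it equals $2$ (\emph{c.f.} \cite{Woess}).

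A \emph{cookie environment} $\omega$ gives, for each $x\in V$ and $k\ge1$, a probability $\omega(x,k,\cdot)$ on the neighbours of $x$. The associated walk starts at $o$ and satisfies
\[
\P\{X_{n+1}=y\mid X_0,\dots,X_n\}=\omega(X_n,k,y),\qquad\text{where } k=\sharp\{i\le n,\ X_i=X_n\}.
\]
It is \emph{recurrent} if it a.s. visits every vertex infinitely often, and \emph{transient} if it a.s. visits every vertex finitely often. We consider two classes of environments.
\begin{itemize}
\item $\omega$ has \emph{at most $M$ cookies per vertex} if $\omega(x,k,\cdot)$ is uniform for all $x$ and all $k>M$. The first $M$ laws are arbitrary and may depend on $x$.
\item $\omega$ is \emph{uniformly elliptic} if $\omega(x,k,y)\ge\kappa$ for some $\kappa>0$, all $k$ and all $x\sim y$. The number of cookies may then be infinite.
\end{itemize}

\begin{theo}[{\bf Recurrence/Transience criterion}]\label{main}\mbox{ }
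\begin{itemize}
\item[\textup{(a)}] If $G$ has infinitely many ends then, for every $M$, the walk is transient in every environment with at most $M$ cookies per vertex.
\item[\textup{(b)}] Otherwise, there is an environment with at most two cookies per vertex in which the walk is recurrent. Each cookie can be taken to be a Dirac mass.
\end{itemize}
\end{theo}

We prove (a) in a stronger form. Let $\xi(x,k)$, for $x\in V$ and $k\ge1$, be independent uniform neighbours of $x$. Leaving $x$ for the $k^{\rm th}$ time towards $\xi(x,k)$ produces a simple random walk. Call an infinite nearest-neighbour path an \emph{$M$-perturbation of $\xi$} if, for every $x$, its successive exits from $x$ form an initial segment of $\xi(x,\cdot)$ once at most $M$ of them are deleted. A walk with at most $M$ cookies per vertex can be built as such a path. So can any self-interacting walk which overrides the simple random walk rule at most $M$ times per vertex.

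\begin{theo}[{\bf Arbitrary perturbations}]\label{strong}\mbox{ }\\
Assume that $G$ has infinitely many ends. Almost surely, for every $M$, every $M$-perturbation of $\xi$ tends to infinity.
\end{theo}

Let us stress that the perturbation may be chosen after looking at all of $\xi$.

The environments of Theorem \ref{main}(b) are built around the point $o$. Our last theorem treats environments with no preferred point. A random environment is \emph{stationary} if its law is invariant under a transitive group of automorphisms of $G$. We say that $G$ has \emph{exponential growth} if $\lim_n|B(o,n)|^{1/n}>1$.

\begin{theo}[{\bf Stationary environments}]\label{stat}\mbox{ }\\
Assume that $G$ has exponential growth. Let $\omega$ be stationary and uniformly elliptic, with a deterministic constant $\kappa$. Then, for almost every $\omega$, the walk is transient.
\end{theo}

\begin{rem}
\begin{enumerate}
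\item Theorem \ref{stat} requires no independence or mixing, and $G$ may be amenable. When $\omega(x,k,\cdot)$ does not depend on $k$, it concerns a random walk in random environment. In that setting, transience was known for i.i.d. environments on Cayley trees \cite{ABD} and for Dirichlet environments \cite{Sab}.
\item The growth assumption cannot simply be dropped, as shown by Sinai-type potentials on $\Z^m$ (\emph{c.f.} \cite{Dur}). Let $S_1,\dots,S_m$ be independent two-sided simple random walks, set $U(x)=\sum_iS_i(x_i)$, and give the edge $\{x,y\}$ the conductance $e^{-U(x)-U(y)}$. The resulting environment is stationary and uniformly elliptic. Almost surely, $U\ge\sqrt n$ on the boundary of $[-n,n]^m$ for infinitely many $n$, so the walk is recurrent.
\end{enumerate}
\end{rem}

\subsection{Cayley graphs}

By Stallings' theorem \cite{Sta}, a finitely generated group has infinitely many ends if and only if it is not virtually cyclic and splits nontrivially, as an amalgamated product or an HNN extension, over a finite subgroup. Theorem \ref{main} therefore has an algebraic form.

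\begin{cor}[{\bf Volkov's conjecture on groups}]\mbox{ }\\
Let $G$ be a Cayley graph of an infinite finitely generated group $\Gamma$. All walks on $G$ with a bounded number of cookies per vertex are transient if and only if $\Gamma$ is not virtually cyclic and splits nontrivially over a finite subgroup. In particular, this property does not depend on the generating set.
\end{cor}

The property holds for nonabelian free groups, which gives a new proof of Volkov's conjecture on those trees, and also for $SL_2(\Z)$ and $\Z^3*\Z^3$. It fails for surface groups, for $F_2\times F_2$ and for $SL_3(\Z)$. On these last groups, and on the amenable group $(\Z/2\Z)\wr\Z$, Theorem \ref{stat} gives transience as soon as the cookies are uniformly elliptic and are identical, or i.i.d., from vertex to vertex.

\medskip

The paper has the following plan. Section 2 describes the walk by stacks of arrows, following Diaconis and Fulton \cite{DF}, and contains a $0-1$ law. In Section 3, we construct a reference local time $\varphi$, which is a finite-volume version of the local time of Sznitman's random interlacements \cite{Szn}. Theorems \ref{main} and \ref{strong} are proved in Section 4. For transience, we show that a closed perturbed trajectory must nearly agree with $\varphi$ around many points. This is impossible, because $\varphi$ carries a large flux across finite cuts while a closed trajectory carries none. For recurrence, we catch the walker in a sequence of nets and carry it back along disjoint paths. Section 5 proves Theorem \ref{stat} by hiding a path to infinity inside the stacks. It adapts the second moment method for hidden paths of \cite{BPP,ACHZ,BP}. Section 6 discusses variants and what remains open.

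\section{Stacks and the 0 - 1 law}

A \emph{stack configuration} is a family $a=(a(x,k))_{x\in V,k\ge1}$ of \emph{arrows}, where $a(x,k)$ is a neighbour of $x$. The walk driven by $a$ leaves $x$ for the $k^{\rm th}$ time towards $a(x,k)$. If the arrows are independent with laws $\omega(x,k,\cdot)$, this is the walk in the environment $\omega$.

We call $a$ \emph{fair} if every stack $a(x,\cdot)$ contains each neighbour of $x$ infinitely often. This holds a.s. in both of our classes of environments. When $a$ is fair, a walk which visits one vertex infinitely often visits all vertices infinitely often.

Let $n_{xy}(j)=\sharp\{k\le j,\ a(x,k)=y\}$. For $u:V\to\N=\{0,1,\dots\}$ and a set $A$ with $\partial A$ finite, define the \emph{flux} and the \emph{divergence}
\[
J_u(A)=\sum_{x\in A,\ y\notin A,\ x\sim y}\big(n_{xy}(u(x))-n_{yx}(u(y))\big),\qquad \dv u(x)=J_u(\{x\}).
\]
Thus $\dv u(x)=u(x)-\sum_{y\sim x}n_{yx}(u(y))$, and $J_u(A)=\sum_{x\in A}\dv u(x)$ for finite $A$. If $u$ counts the departures of the walk up to a return to its starting point, then $J_u(A)=0$ for all $A$.

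The first lemma is the usual least action principle (\emph{c.f.} \cite{FLP}).

\begin{lem}\label{least}
Suppose that $\dv u\ge\un_{\{o\}}$ on a set $D\ni o$. Until it exits $D$, the walk started at $o$ leaves each vertex $x$ at most $u(x)$ times.
\end{lem}

\begin{proof}
Consider the first departure which would break this bound, and let $x\in D$ be its origin. The walk has visited $x$ exactly $u(x)+1$ times. However, its number of visits is at most $\un_{\{x=o\}}+\sum_yn_{yx}(u(y))\le u(x)$.
\end{proof}

\begin{lem}[{\bf $\mathbf0-\mathbf1$ law}]\label{zeroone}
Fix an environment whose stacks are a.s. fair. Either the walk is transient from every starting point, or it is recurrent from every starting point.
\end{lem}

\begin{proof}
Let $\mathcal T$ be the event that, for some $u$, the function $\dv u$ has finite support and sum $1$. Changing one arrow does not affect $\mathcal T$, so $\P(\mathcal T)\in\{0,1\}$ by Kolmogorov's law. If the walk from some $x$ tends to infinity, its departure counts have divergence $\un_{\{x\}}$ and $\mathcal T$ occurs.

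Conversely, let $u$ realize $\mathcal T$ and suppose that some walk visits all vertices infinitely often. Let $v$ count its departures up to a return to its starting point, taken so late that $v>u$ on the support of $\dv u$. The set $A=\{v>u\}$ is finite. Since $u\le v$ on $A$ and $u\ge v$ outside $A$, we get $1=J_u(A)\le J_v(A)=0$, which is absurd.
\end{proof}

\section{The reference local time $\varphi$}

In this section, $G$ has infinitely many ends, and all fluxes are computed with the uniform stacks $\xi$.

\subsection{Branches}

Fix $r\ge1$ such that $G\setminus B(o,r)$ has at least three infinite components, and set $b=|B(o,r)|$. A finite nonempty set $Y$ is \emph{sparse} if its points are at mutual distances larger than $2r+2$. A \emph{branch} of $Y$ is an infinite component $C$ of $G\setminus B(Y,r)$ such that $|\partial C|\le2bd$. The next lemma is the counting argument of Burton and Keane \cite{BK}.

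\begin{lem}\label{count}
\begin{itemize}
\item[\textup{(a)}] If $Y$ is sparse, then $G\setminus B(Y,r)$ has at least $|Y|+2$ infinite components, and $Y$ has at least $|Y|/2$ branches.
\item[\textup{(b)}] There is $h>0$ such that $|\din A|\ge h|A|$ for all finite $A$.
\end{itemize}
\end{lem}

\begin{proof}
The balls $B(z,r)$, $z\in Y$, and the components of their complement form a finite connected bipartite graph. Take a minimal subtree containing all the infinite components; its leaves are infinite components. Each ball separates these components into at least three classes, so it lies in the subtree and has degree at least $3$ there. Hence there are at least $|Y|+2$ leaves. The components have at most $bd|Y|$ boundary edges in total, so fewer than $|Y|/2$ of them have more than $2bd$. This proves (a).

A finite nonempty set $A$ contains a sparse set $Y$ with $|Y|\ge|A|/|B(o,2r+2)|$. Each infinite component of $G\setminus B(Y,r)$ contains a vertex at distance exactly $r+1$ from $A$. Therefore $|Y|\le|B(o,r+1)|\,|\din A|$, which gives (b).
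\end{proof}

By (b) and Cheeger's inequality \cite{Woess}, the Green operator $\mathbf G$ of simple random walk is bounded on $\ell^2(V)$. We denote its norm by $g\ge1$.

\subsection{Construction and estimates}

Fix a large integer $N$ and a ball $\Lambda$. For each edge $\{x,x'\}$ with $x\notin\Lambda$ and $x'\in\Lambda$, launch from $x$ a Poisson number of particles with mean $N$, independently of everything else. The particles move one after another. Each one jumps to $x'$, then follows the unused arrows of $\xi$, and stops at the first vertex outside $\Lambda$. Their trajectories form a Poisson process of simple random walk paths.

For $y\in\Lambda$, let $\varphi(y)$ be the number of arrows used at $y$. By the symmetry of the Green function of $\Lambda$, we have $\E[\varphi(y)]=dN$. If all the edges of $\partial A$ lie within $\Lambda$, then
\begin{equation}\label{flux}
J_\varphi(A)=\sharp\{\text{particles from $A$ stopping in $A^c$}\}-\sharp\{\text{particles from $A^c$ stopping in $A$}\}.
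\end{equation}
In particular, this flux is zero if moreover $A\subset\Lambda$. Set $\ell=\lceil(\log N)^2\rceil$.
\begin{itemize}
\item A vertex $x\in\Lambda$ is \emph{regular} if $\varphi(x)\le N^2$ and any $\ell$ consecutive arrows among the first $2N^2$ of $\xi(x,\cdot)$ contain all the neighbours of $x$.
\item A sparse set $Y$ is \emph{flat} if $|J_\varphi(C)|\le\ell^{\,r+4}$ for every branch $C$ of $Y$.
\end{itemize}

\begin{lem}\label{rare}
There are numbers $\eta_N\to0$, independent of $\Lambda$, with the following property. For every finite nonempty $Y$ such that $B(Y,r+1)\subset\Lambda$,
\begin{itemize}
\item[\textup{(a)}] $\P\{\text{no vertex of $Y$ is regular}\}\le\eta_N^{|Y|}$,
\item[\textup{(b)}] if $Y$ is sparse, $\P\{Y\text{ is flat}\}\le\eta_N^{|Y|}$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The condition on the arrows fails independently at different vertices, each time with probability at most $q_N=2N^2d(1-1/d)^\ell$, and $q_N\to0$. It thus fails on at least half of $Y$ with probability at most $(2\sqrt{q_N})^{|Y|}$. Otherwise, on the event in (a), we have $\sum_{Y}\varphi\ge N^2|Y|/2$.

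Let $T$ be the number of visits to $Y$ of a simple random walk. By the Markov property,
\[
\sum_{y\in Y}\E_y\binom Tk\le\big\langle\un_Y,(\un_Y\mathbf G\un_Y)^k\un_Y\big\rangle\le g^k|Y|.
\]
With $\theta=1/(2g)$, this gives $\sum_{y\in Y}\E_y[(1+\theta)^T]\le2|Y|$. The mean number of particles which first hit $Y$ at $y$ is at most $dN$. The exponential formula for Poisson processes now yields
\[
\E\big[(1+\theta)^{\sum_Y\varphi}\big]\le e^{2dN|Y|},
\]
and (a) follows from Markov's inequality.

\smallskip
(b) Let $C$ be a branch. We first show that the mean number of particles from $C$ stopping in $C^c$ is at least $N/(9g)$. Let $f$ be harmonic in $\Lambda$ and equal to $\un_C$ outside $\Lambda$. Summation by parts shows that this mean is $N\mathcal E$, where $\mathcal E=\sum_{\{x,y\}\in E}(f(x)-f(y))^2$.

Both $C$ and $C^c$ are infinite, so $f$ takes the values $0$ and $1$. Hence either $f$ varies by at least $1/3$ along some edge, or $f(x)\in[1/3,2/3]$ for some $x$. In the first case, $\mathcal E\ge1/9$. In the second case, we compute the variance of the martingale $f(X_n)$, for simple random walk started at $x$ and stopped on exiting $\Lambda$:
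\[
\frac29\le f(x)(1-f(x))\le\sum_y\mathbf G(x,y)\frac1d\sum_{y'\sim y}(f(y')-f(y))^2\le\frac{2g}d\,\mathcal E .
\]
In both cases, $\mathcal E\ge1/(9g)$.

Given a family $\mathcal I$ of branches and $C\in\mathcal I$, let $Z_C$ be the number of particles from $C$ which stop outside all the branches of $\mathcal I$. Suppose that $\mathcal I$ is a uniformly chosen subfamily of the branches. Then $C\in\mathcal I$ with probability $1/2$. Given this, by symmetry, the mean of $Z_C$ is at least $N/(18g)$ with probability at least $1/2$. By Lemma \ref{count}, we may therefore fix $\mathcal I$ so that at least $|Y|/8$ of its branches satisfy $\E[Z_C]\ge N/(18g)$.

The variables $Z_C$, $C\in\mathcal I$, are independent Poisson variables, and are independent of the particles which they do not count. By (\ref{flux}), $J_\varphi(C)-Z_C$ depends only on these uncounted particles. A Poisson law with mean $\lambda$ has no atom larger than $\lambda^{-1/2}$. Thus, for large $N$,
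\[
\P\{Y\text{ is flat}\}\le\Big((2\ell^{\,r+4}+1)\sqrt{18g/N}\Big)^{|Y|/8},
\]
and the quantity in parentheses tends to $0$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{strong}}

The proof is divided between Proposition \ref{proptrans}, which gives transience, and Proposition \ref{proprec}, which gives recurrence.

\subsection{Proof of transience}

We keep the setting of Section 3. A function $v:V\to\N$ is \emph{$M$-balanced} if it has finite support and
\begin{equation}\label{bal}
|J_v(A)|\le M|\partial A|\quad\text{for every set $A$, finite or not, with $\partial A$ finite.}
\end{equation}

\begin{prop}\label{proptrans}
For every $M$, almost surely, $\sup\{v(o),\ v\text{ is $M$-balanced}\}<\infty$.
\end{prop}

Let us see why this implies Theorem \ref{strong}, and hence Theorem \ref{main}(a). Consider an $M$-perturbation which does not tend to infinity. By transitivity and countability, we may assume that it starts at $o$. Since $\xi$ is a.s. fair, it returns to $o$ infinitely often. At such a return, let $v(x)$ be the number of arrows of $\xi(x,\cdot)$ used so far. The path has crossed each $\partial A$ equally often in both directions. Its number of jumps from $x$ to $y$ lies between $n_{xy}(v(x))$ and $n_{xy}(v(x))+M$. So $v$ is $M$-balanced, and $v(o)\to\infty$ along the returns. This contradicts the proposition.

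\medskip

Fix $R$ and take $\Lambda=B(o,R+2r+3)$. We call a set \emph{linked} if it is connected when vertices within distance $r+2$ are declared adjacent. The proposition rests on a deterministic lemma.

\begin{lem}\label{rigid}
There is $c=c(G)>0$ such that the following holds for $N\ge N_0(G,M)$. Suppose that $v$ is $M$-balanced, supported in $B(o,R)$, and that $v(o)>\varphi(o)$. Then there are a linked set $W$ with $o\in W\subset B(o,R)$, and a set $Y\subset B(W,r+1)$ with $|Y|\ge c|W|$, such that either no vertex of $Y$ is regular, or $Y$ is sparse and flat.
\end{lem}

\begin{proof}[Proof of Proposition \ref{proptrans}]
There are at most $C^k$ pairs $(W,Y)$ where $W\ni o$ is linked, $|W|=k$ and $Y\subset B(W,r+1)$. Here $C$ depends only on $G$. By Lemmas \ref{rare} and \ref{rigid}, the probability that some $M$-balanced $v$ supported in $B(o,R)$ satisfies $v(o)>\varphi(o)$ is at most $\sum_{k\ge1}2C^k\eta_N^{ck}$. Given $\varepsilon>0$, we choose $N$, independently of $R$, so that this sum is at most $\varepsilon$. Since $\E[\varphi(o)]=dN$, we obtain
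\[
\P\{\text{some $M$-balanced $v$ supported in $B(o,R)$ has $v(o)>dN/\varepsilon$}\}\le2\varepsilon.
\]
This event involves only $\xi$. We let $R\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{rigid}]
Set $w=v-\varphi$ on $\Lambda$, and let $W$ be the linked component of $o$ in $\{w>0\}$. Put $s(x)=1$ if $w(x)>0$, and $s(x)=-1$ otherwise. Let
\[
D(x,y)=|n_{xy}(v(x))-n_{xy}(\varphi(x))|,\qquad\text{so that}\qquad\sum_{y\sim x}D(x,y)=|w(x)|.
\]
The contribution of an edge $(x,y)$, with $x\in A$ and $y\notin A$, to $J_v(A)-J_\varphi(A)$ is
\begin{equation}\label{edge}
s(x)D(x,y)-s(y)D(y,x).
\end{equation}

\emph{Step 1: quiet vertices.} Give each edge $\{x,y\}\in\partial W$ the weight $D(x,y)+D(y,x)$. Since $J_\varphi(W)=0$, it follows from (\ref{bal}) and (\ref{edge}) that the total weight is at most $M|\partial W|\le Md|\din W|$.

Let $K=4bMd$. We call $z\in\din W$ \emph{quiet} if the edges of $\partial W$ with an endpoint in $B(z,r)$ have total weight at most $K$. An edge is counted for at most $2b$ vertices $z$, so at least half of $\din W$ is quiet. By Lemma \ref{count}(b), there is a sparse set $Z$ of quiet vertices with $|Z|\ge2c|W|$, where $c=h/(4|B(o,2r+2)|)$.

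\smallskip
\emph{Step 2: $v$ is close to $\varphi$ near a quiet vertex.} Let $z$ be quiet and assume that all the vertices of $B(z,r+1)$ are regular. We claim that, for large $N$,
\begin{equation}\label{close}
|w|\le\ell^{\,r+3}\quad\text{on }B(z,r+1).
\end{equation}
First, if $x$ is regular, $y\sim x$ and $\ell(t+1)\le N^2$ for an integer $t$, then
\begin{equation}\label{reg}
D(x,y)\le t\quad\Longrightarrow\quad|w(x)|<\ell(t+1).
\end{equation}
Indeed, otherwise the indices between $\varphi(x)$ and $v(x)$ would include $t+1$ disjoint blocks of length $\ell$ inside $[1,2N^2]$, and each block contains an arrow to $y$.

Next, let $y\in B(z,r)$. Applying (\ref{bal}) and (\ref{edge}) to $A=\{y\}$, we get
\[
\Big|\,|w(y)|-\sum_{x\sim y}s(x)s(y)D(x,y)\Big|\le Md.
\]
Inside $B(z,r+1)$, the set $\{w>0\}$ coincides with $W$. So the negative terms of the sum come from edges of $\partial W$, and add up to at most $K$ in absolute value. Therefore
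\begin{equation}\label{harnack}
D(x,y)\le|w(y)|+K+Md\quad\text{for all }x\sim y.
\end{equation}
The vertex $z$ has a neighbour $y\notin W$, and $D(z,y)\le K$. Hence $|w(z)|<\ell(K+1)$ by (\ref{reg}). Using (\ref{harnack}) and (\ref{reg}) in turn, we find by induction on $j\le r+1$ that $|w|\le C_j\ell^{\,j+1}$ on $B(z,j)$. The constants $C_j$ depend only on $G$ and $M$. This proves (\ref{close}).

\smallskip
\emph{Step 3: conclusion.} The balls $B(z,r+1)$, $z\in Z$, are disjoint. If at least half of them contain a vertex which is not regular, we let $Y$ consist of these vertices. Otherwise, let $Y$ be the set of $z\in Z$ whose ball is entirely regular. For any branch $C$ of $Y$, the edges of $\partial C$ lie in $B(Y,r+1)$. By (\ref{bal}), (\ref{edge}) and (\ref{close}),
\[
|J_\varphi(C)|\le|\partial C|\,(M+2\ell^{\,r+3})\le\ell^{\,r+4}
\]
for large $N$. So $Y$ is flat.
\end{proof}

\subsection{Proof of recurrence}

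If simple random walk is recurrent, no cookie is needed. This covers the graphs with two ends. Theorem \ref{main}(b) is thus reduced to the following statement.

\begin{prop}\label{proprec}
Assume that $G$ has one end and that simple random walk on $G$ is transient. There is a recurrent environment with at most two Dirac cookies per vertex.
\end{prop}

Let $f(x)$ be the probability that simple random walk from $x$ hits $o$. This function is positive and harmonic off $o$, and $I=\sum_{y\sim o}(1-f(y))>0$. Moreover, $f$ vanishes at infinity. Indeed, transitivity gives $p_n(x,o)\le p_{2\lfloor n/2\rfloor}(o,o)$ for the transition probabilities, so dominated convergence applies to the Green function. Set
\[
s_l=\frac{I}{d^2\,2^{l+1}}\qquad\text{and}\qquad U_l=\{f\ge s_l\}.
\]
The sets $U_l$ are finite, contain $o$, and increase to $V$.

\begin{lem}\label{menger}
Let $p\le q$ and let $B\supset U_q$ be finite. There are $\sum_{l=p}^q2^l$ vertex-disjoint paths ending outside $B$, divided into groups indexed by $l\in[p,q]$, such that group $l$ consists of $2^l$ paths starting in $U_l$.
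\end{lem}

\begin{proof}
Suppose that a set $S$ meets every path from $U_l$ to $B^c$. Let $A\subset B$ be the union of $U_l$ and of the vertices reachable from $U_l$ while avoiding $S$. Every edge of $\partial A$ has an endpoint in $S$. For such an edge, with $x\in A$ and $y\notin A$, harmonicity at $y$ gives $f(x)\le d f(y)<ds_l$. Hence
\[
I=\sum_{x\in A,\ y\notin A,\ x\sim y}(f(x)-f(y))\le d^2s_l|S|,
\]
that is, $|S|\ge2^{l+1}$.

For each $l\in[p,q]$, add $2^l$ new vertices of type $l$, joined to all of $U_l$. Consider a set which separates the new vertices from $B^c$ without containing them all, and let $l$ be the largest type of a new vertex which it omits. This set has at least $2^{l+1}+\sum_{l<i\le q}2^i\ge\sum_{i=p}^q2^i$ elements. We conclude by Menger's theorem.
\end{proof}

\noindent\textbf{The environment.} We place the cookies in stages, starting from $K_1=\{o\}$. At the beginning of stage $k$, all the earlier cookies lie in a finite set $K_k$. Choose $p$ with $B(K_k,1)\subset U_p$. Then choose $q\ge p$ so large that
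\begin{equation}\label{gain}
\frac12\sum_{l=p}^q2^ls_l=\frac{(q-p+1)I}{4d^2}\ge k|K_k|,
\end{equation}
and let $n=\sum_{l=p}^q2^l$.

\emph{Nets.} We define finite sets $F_1\subset\dots\subset F_n$ and disjoint finite connected sets $N_1,\dots,N_n$ as follows. Let $F_1$ be the complement of the unique infinite component of $G\setminus U_{q+1}$. Given $F_j$, let $N_j$ be a finite connected subset of $F_j^c$ containing all the vertices of $F_j^c$ adjacent to $F_j$. It exists because $F_j^c$ is connected. Let $F_{j+1}$ be the complement of the infinite component of $G\setminus(F_j\cup N_j)$. Finally, set $K_{k+1}=F_n\cup N_n$.

\emph{Belts.} Take the $n$ paths of Lemma \ref{menger} with $B=K_{k+1}$, in any order. We shorten the $j^{\rm th}$ path in three steps:
\begin{itemize}
\item stop it at its first vertex $y_j$ in $N_j$;
\item if it meets $B(K_k,1)$, discard the part before its last visit to this set;
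\item discard the part before a vertex $x_j$ at which $f$ is maximal.
\end{itemize}
The result is a path $P_j$ between $x_j$ and $y_j$, which we call a \emph{belt}. It avoids $K_k$ and lies in $F_j\cup\{y_j\}$. If it comes from group $l$, then $f(x_j)\ge s_l$. In particular $x_j\in F_1$.

\emph{Cookies.} On each vertex of $P_j\setminus\{x_j\}$, put a \emph{belt cookie} pointing along $P_j$ towards $x_j$. On each vertex of $N_j\setminus\{y_j\}$, put a \emph{net cookie} pointing towards $y_j$ along a fixed spanning tree of $N_j$. A vertex which receives both has its belt cookie eaten first. All these cookies lie in $K_{k+1}\setminus K_k$, so no vertex ever has more than two.

\medskip

Let us note one consequence of the order of the cookies. Once the walk steps on a belt, it is carried along it until it reaches $x_j$ or a vertex visited before. So the eaten cookies of $P_j$ form a segment ending at $x_j$, together with at most one more segment, on which the walk is currently being carried. In particular, a visit to $y_j$ ensures that all the cookies of $P_j$ are eaten.

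\begin{lem}\label{eaten}
If the walk tends to infinity, it eats all the belt cookies of every stage.
\end{lem}

\begin{proof}[Proof of Proposition \ref{proprec}]
Fix $m$ and let $\tau$ be the time of the $m^{\rm th}$ return to $o$. Fix a stage $k$ and set $\psi=(f-s_{q+1})_+$. This function takes values in $[0,1]$, is maximal at $o$, is subharmonic off $o$, and vanishes outside $U_{q+1}$. By (\ref{gain}), we have $\sum_j\psi(x_j)\ge k|K_k|$. Let
\[
A_t=\sum_{i<t}\E[\psi(X_{i+1})-\psi(X_i)\mid X_0,\dots,X_i].
\]
Then $\E[A_{t\wedge\tau}]=\E[\psi(X_{t\wedge\tau})]-\psi(o)\le0$. For $t\le\tau$, we bound the terms of $A_t$ from below.
\begin{itemize}
\item The departures from $o$ contribute at least $-m$. The cookies of earlier stages contribute at least $-2|K_k|$.
\item The other steps without a cookie contribute nonnegative terms, by subharmonicity. So do the net cookies of stage $k$ and the cookies of later stages, since they sit where $\psi=0$.
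\item The belt cookies of stage $k$ give telescopic sums. A segment ending at $x_j$ contributes a nonnegative amount, since $\psi$ is maximal on $P_j$ at $x_j$. The segment in progress contributes at least $-1$. Once all these cookies are eaten, they contribute $\sum_j\psi(x_j)$.
\end{itemize}
Thus $A_{t\wedge\tau}\ge-(m+2|K_k|+1)$. On $\{\tau=\infty\}$, the walk a.s. tends to infinity, so by Lemma \ref{eaten} this bound eventually improves by $k|K_k|$. Fatou's lemma gives
\[
k|K_k|\,\P\{\tau=\infty\}\le m+2|K_k|+1.
\]
Therefore $\P\{\tau=\infty\}\le(m+3)/k$. Since $k$ and $m$ are arbitrary, the walk is recurrent.
\end{proof}

\begin{proof}[Proof of Lemma \ref{eaten}]
Fix a stage. We show that $y_j$ is visited, by downward induction on $j$. Assume that all the cookies of the belts $P_i$, $i>j$, are eaten. Call the corresponding jumps \emph{special}.

We claim that some jump to a vertex of $N_j$ is not special. Suppose the contrary. As the belts are disjoint, each vertex of $N_j$ is then visited at most once, and is left by a special jump. Every edge of $\partial F_j$ has its outer endpoint in $N_j$, so all the crossings of $\partial F_j$ by the walk are special. Each belt $P_i$, $i>j$, has each of its edges used by exactly one special jump and ends in $F_j$. Hence the walk enters $F_j$ at least as often as it leaves it. This is impossible, because the walk starts in $F_j$ and tends to infinity.

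Let $z\in N_j\setminus\{y_j\}$ receive a jump which is not special. If $z$ carries a belt cookie, then it lies on some $P_i$ with $i>j$ and $z\ne y_i$, so it also receives a special jump. In either case, $z$ is visited at least as many times as it has cookies. Its net cookie is therefore eaten, and the next vertex towards $y_j$ in the spanning tree receives a jump which is not special. Repeating the argument, we reach $y_j$.
\end{proof}

\section{Proof of Theorem \ref{stat}}

The notation introduced in Sections 3 and 4 is no longer in force. We argue by contradiction. The set of recurrent environments is invariant, by Lemma \ref{zeroone}. Conditioning on it, we may assume that $\omega$ is stationary under a transitive group $\Gamma$ and that the walk is a.s. recurrent from every starting point.

Recurrence provides a divergence-free function $u$ which is large at most vertices. We change a few of the arrows counted by $u$, along a random geodesic, so that one particle is carried far from $o$. We then show that this change cannot be detected.

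\subsection{A measure on geodesics}

We use the tree of lexicographically minimal words, as in Lyons \cite{Lyo}. Choose $g_1,\dots,g_d\in\Gamma$ sending $o$ to its $d$ neighbours. A word $w=w_1w_2\cdots$ on $\{1,\dots,d\}$ defines the path $\gamma_i=g_{w_1}\cdots g_{w_i}o$, and each path from $o$ comes from exactly one word. A finite word is \emph{minimal} if it is lexicographically first among the shortest words with the same endpoint.

\begin{lem}\label{geo}
There are a shift-invariant probability $\nu$ on infinite words whose paths are geodesics, a set $\Omega$ with $\nu(\Omega)\ge3/4$, and constants $A,c>0$ such that $\mu=\nu(\cdot\cap\Omega)$ satisfies
\[
\mu\{\gamma_i=y\}\le Ae^{-ci}\quad\text{for all $i\ge0$ and $y\in V$.}
\]
\end{lem}

\begin{proof}
Prefixes and suffixes of minimal words are minimal. The minimal words of length $i$ are in bijection with the sphere of radius $i$. So the infinite words all of whose prefixes are minimal form a subshift, with topological entropy $\lim_i\frac1i\log|B(o,i)|>0$. By the variational principle, it carries an ergodic measure $\nu$ of entropy $2c>0$ (\emph{c.f.} \cite{Wal}). By the Shannon--McMillan--Breiman theorem, for $A$ large, the set
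\[
\Omega=\{w,\ \nu([w_1\cdots w_i])\le Ae^{-ci}\text{ for all }i\}
\]
has measure at least $3/4$. Finally, $\gamma_i$ determines $w_1\cdots w_i$.
\end{proof}

\subsection{Two ways of moving a particle}

Let $N,r\ge2$ be integers, to be chosen later. For $y\in V$, let $u_y$ count the departures of the walk started at $y$, up to its $N^{\rm th}$ return to $y$. We set $u_y=0$ if this walk does not complete $N$ returns inside $B(y,r)$. Let $u=\max_yu_y$. Then $u(x)$ is finite and depends only on the stacks in $B(x,2r)$.

Moreover, $\dv u=0$. Indeed, the maximum of finitely many $u_y$ has nonpositive divergence, by the monotonicity of the $n_{xy}$. This divergence sums to zero, so it vanishes. Near any vertex, $u$ coincides with such a finite maximum.

For $z\sim x$, set
\[
m_z(x)=\frac1N\sum_{k\le N}\frac{\un_{\{a(x,k)=z\}}}{\omega(x,k,z)}.
\]
Given $\omega$, this variable has mean $1$ and variance at most $1/(\kappa N)$. We call $x$ \emph{good} if $u(x)\ge N$ and $m_z(x)\ge1-N^{-1/3}$ for all $z\sim x$, and \emph{bad} otherwise. By recurrence and Chebyshev's inequality, the probability that $o$ is bad, averaged over $\omega$, is as small as we wish when first $N$ and then $r$ are large.

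We use two operations on the pair $(a,u)$. Each one changes only the stack and the value of $u$ at a single vertex $x$. We say that a kernel $K$ on the stack at $x$ has \emph{cost} at most $t$ if the image under $K$ of the law of this stack has a density of $L^2$ norm at most $t$.

\medskip
\noindent\textbf{Soft move} at a good vertex $x$, from $z\sim x$ to $z'\sim x$. Choose an index $k\le N$ with probability
\[
\frac{\un_{\{a(x,k)=z\}}}{N\,\omega(x,k,z)\,m_z(x)}
\]
and redirect the arrow $a(x,k)$ to $z'$. Since $k\le u(x)$, this adds $\un_{\{z\}}-\un_{\{z'\}}$ to $\dv u$. If the factor $m_z(x)$ is removed from the denominator, the resulting kernel has image density exactly $m_{z'}(x)$. So the move is dominated by a kernel which depends only on the stack at $x$ and has cost at most
\[
\beta_N=\frac{(1+1/(\kappa N))^{1/2}}{1-N^{-1/3}}.
\]
Note that $\beta_N\to1$.

\medskip
\noindent\textbf{Hard move} at any vertex $x$, to $x'\sim x$. Let $y=a(x,u(x)+1)$. Redirect to $x'$ the \emph{first} arrow of the stack which points to $y$, and increase $u(x)$ by one. The arrows counted by $u$ at $x$ gain exactly one arrow to $x'$, so this adds $\un_{\{x\}}-\un_{\{x'\}}$ to $\dv u$.

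For a fixed $y\ne x'$, let $T_y$ be the index of the first arrow to $y$. The image density of the redirection is
\[
\sum_{k<T_y}\un_{\{a(x,k)=x'\}}\frac{\omega(x,k,y)}{\omega(x,k,x')}\le\frac{T_y}\kappa,
\]
and $\E[T_y^2]\le2/\kappa^2$. For $y=x'$, the density is $1$. Summing over $y$, we see that the move is dominated by a kernel which depends only on the stack at $x$ and has cost at most $\Theta=2d/\kappa^2$. This bound does not depend on $N$ or $r$.

\subsection{The second moment}

Let $H(\varepsilon)=-\varepsilon\log\varepsilon-(1-\varepsilon)\log(1-\varepsilon)$. Choose $\varepsilon<1/2$, then $N$, then $r$, so that
\begin{equation}\label{alpha}
\alpha=H(\varepsilon)+2\varepsilon\log\Theta+\log\beta_N<c/2
\end{equation}
and so that $o$ is bad with averaged probability at most $\varepsilon/4$.

Let $w$ have law $\nu$, independently of $(\omega,a)$, and set $\sigma_j=\un_{\{\gamma_{2j-1}\text{ is bad}\}}$. The set of bad vertices has a $\Gamma$-invariant law and $\nu$ is shift-invariant, so the sequence $(\sigma_j)$ is stationary. By the maximal ergodic inequality, the event
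\[
\{\sigma_1+\dots+\sigma_k\le\varepsilon k\text{ for all }k\ge1\}
\]
has probability at least $3/4$. We can therefore fix a recurrent environment $\omega$ for which this event has measure $p>0$ under $\P\otimes\mu$. From now on, $\P$ is the law of the stacks in this fixed environment. It is a product measure.

Fix $n$ and a geodesic $\gamma=(\gamma_0,\dots,\gamma_{2n})$ from $o$. For each $j\le n$, we proceed as follows, all the choices being based on the original pair $(a,u)$.
\begin{itemize}
\item If $\sigma_j=0$, we make a soft move at $\gamma_{2j-1}$, from $\gamma_{2j-2}$ to $\gamma_{2j}$.
\item If $\sigma_j=1$, we make a hard move at $\gamma_{2j-2}$ to $\gamma_{2j-1}$, and another at $\gamma_{2j-1}$ to $\gamma_{2j}$.
\end{itemize}
The moves take place at distinct vertices. They produce a pair $(a',u')$ with
\begin{equation}\label{carry}
\dv u'=\un_{\{o\}}-\un_{\{\gamma_{2n}\}}\qquad\text{and}\qquad u'(o)\le u(o)+1,
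\end{equation}
where the divergence is computed with $a'$. Let $Q_\gamma$ be the law of $a'$ restricted to the event that $\sigma_1+\dots+\sigma_k\le\varepsilon k$ for all $k\le n$. This sub-probability has a density $L_\gamma$ with respect to $\P$, which depends only on the stacks in $B(\gamma,2r)$. Set $L_n=\int L_\gamma\,d\mu$.

\begin{lem}\label{second}
We have $\sup_n\E[L_n^2]<\infty$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{stat}]
Choose $K$ with $\P\{u(o)\ge K\}\le p/2$. Let $E_n$ be the event that the walk from $o$ reaches distance $2n$ after leaving $o$ at most $K$ times. By (\ref{carry}) and Lemma \ref{least}, applied in $B(o,2n-1)$, the stacks $a'$ belong to $E_n$ whenever $u(o)<K$. Hence $\E[L_n\un_{E_n}]\ge p/2$. The Cauchy--Schwarz inequality and Lemma \ref{second} give $\inf_n\P(E_n)>0$.

The events $E_n$ decrease. On their intersection, the walk leaves $o$ at most $K$ times in all. This contradicts recurrence.
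\end{proof}

\begin{proof}[Proof of Lemma \ref{second}]
Let $\gamma,\gamma'$ be two geodesics of length $2n$ from $o$. Set $D=B(\gamma,2r)\cap B(\gamma',2r)$, and let $\mathcal F_D$ be generated by the stacks in $D$. By independence of the stacks,
\[
\E[L_\gamma L_{\gamma'}]=\E\big[\E[L_\gamma\mid\mathcal F_D]\,\E[L_{\gamma'}\mid\mathcal F_D]\big].
\]
Now $\E[L_\gamma\mid\mathcal F_D]$ is the density of the marginal of $Q_\gamma$ on $D$. Let $t$ be the largest distance from $o$ to a point of $D$. Only the moves with index $j\le k=\min(n,t+1)$ can take place in $D$.

There are at most $e^{H(\varepsilon)k}$ allowed values of $(\sigma_1,\dots,\sigma_k)$. Each prescribes at most $k$ soft moves and $2\varepsilon k$ hard moves. For each value, we replace the moves in $D$ by their dominating kernels and drop all the conditions on $a$. What remains is a product measure, so the costs multiply. Summing over the allowed values, we get
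\[
\big\|\E[L_\gamma\mid\mathcal F_D]\big\|_2\le e^{H(\varepsilon)k}\beta_N^k\Theta^{2\varepsilon k}\le e^{\alpha(t+1)}.
\]
The same bound holds for $\gamma'$, hence $\E[L_\gamma L_{\gamma'}]\le e^{2\alpha(t+1)}$.

If $t=m$, there are $i,i'\in[m-2r,m+2r]$ such that $\gamma'_{i'}\in B(\gamma_i,4r)$. By Lemma \ref{geo}, the pairs with this property have $\mu\otimes\mu$-measure at most $C_re^{-cm}$, where $C_r$ does not depend on $n$ or $m$. We conclude from (\ref{alpha}) that
\[
\E[L_n^2]\le C_r\sum_{m\ge0}e^{2\alpha(m+1)-cm}<\infty.\qedhere
\]
\end{proof}

\section{Other models}

\subsection{Elliptic cookies}

Theorem \ref{main} remains true if every cookie must give positive probability to every neighbour. Only part (b) needs an argument. Enumerate the cookies of Proposition \ref{proprec}, and replace the $i^{\rm th}$ one by its mixture with the uniform law, the latter having weight $2^{-i}$. With positive probability, none of the corresponding arrows is changed. The walk is then recurrent by Lemma \ref{zeroone}.

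We do not know whether (b) holds with a single cookie per vertex, or with a bounded number of uniformly elliptic cookies. In the second case, Theorem \ref{stat} shows that the environment cannot be stationary when $G$ has exponential growth.

\subsection{Lattices and speed}

Our results do not decide whether the walk on $\Z^m$, $m\ge3$, is transient for every i.i.d. environment with a bounded number of cookies. In Section 5, bad vertices cost a small constant per step, and only exponential growth pays for this. Since stationary recurrent environments exist on $\Z^m$, a proof there must make use of the independence of the environment.

We also prove nothing about the speed. Transience does not imply positive speed in the generality of Theorem \ref{main}(a): Basdevant and Singh \cite{BS} give a transient walk with four cookies on a regular tree whose lower speed is zero.

\begin{thebibliography}{99}

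\bibitem{ACHZ} E.~Arias-Castro, E.~J. Cand\`es, H.~Helgason, and O.~Zeitouni. Searching for a trail of evidence in a maze. \emph{Ann. Statist.}, 36:1726--1757, 2008.

\bibitem{ABD} S.~Athreya, A.~Bandyopadhyay, and A.~Dasgupta. Random walks in i.i.d. random environment on Cayley trees. arXiv:1307.3353.

\bibitem{BS} A.-L. Basdevant and A.~Singh. Recurrence and transience of a multi-excited random walk on a regular tree. \emph{Electron. J. Probab.}, 14:1628--1669, 2009.

\bibitem{BPP} I.~Benjamini, R.~Pemantle, and Y.~Peres. Unpredictable paths and percolation. \emph{Ann. Probab.}, 26:1198--1211, 1998.

\bibitem{BW} I.~Benjamini and D.~B. Wilson. Excited random walk. \emph{Electron. Comm. Probab.}, 8:86--92, 2003.

\bibitem{BP} N.~Berger and Y.~Peres. Detecting the trail of a random walker in a random scenery. arXiv:1210.0314.

\bibitem{BNPS} A.~Bou-Rabee, T.-M. Nguyen, Y.~Peres, and A.~Singh. Limit shapes for centrally excited walks. arXiv:2610.10162.

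\bibitem{BK} R.~M. Burton and M.~Keane. Density and uniqueness in percolation. \emph{Comm. Math. Phys.}, 121:501--505, 1989.

\bibitem{CHK} A.~Collevecchio, C.~B. Huynh, and D.~Kious. The branching-ruin number as critical parameter of random processes on trees. \emph{Electron. J. Probab.}, 24, 2019.

\bibitem{CT} A.~Collevecchio and P.~Tarr\`es. Once-reinforced and self-interacting random walks beyond exchangeability. Preprint.

\bibitem{DF} P.~Diaconis and W.~Fulton. A growth model, a game, an algebra, Lagrange inversion, and characteristic classes. \emph{Rend. Sem. Mat. Univ. Politec. Torino}, 49:95--119, 1991.

\bibitem{Dur} R.~Durrett. Multidimensional random walks in random environments with subclassical limiting behavior. \emph{Comm. Math. Phys.}, 104:87--102, 1986.

\bibitem{FLP} A.~Fey, L.~Levine, and Y.~Peres. Growth rates and explosions in sandpiles. \emph{J. Stat. Phys.}, 138:143--159, 2010.

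\bibitem{KZ08} E.~Kosygina and M.~P.~W. Zerner. Positively and negatively excited random walks on integers, with branching processes. \emph{Electron. J. Probab.}, 13:1952--1979, 2008.

\bibitem{KZ13} E.~Kosygina and M.~P.~W. Zerner. Excited random walks: results, methods, open problems. \emph{Bull. Inst. Math. Acad. Sin. (N.S.)}, 8:105--157, 2013.

\bibitem{Lyo} R.~Lyons. Random walks and the growth of groups. \emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 320:1361--1366, 1995.

\bibitem{MN} J.~Mills and T.-M. Nguyen. Multi-excited random walks on general trees. arXiv:2610.40084.

\bibitem{Sab} C.~Sabot. Random walks in random Dirichlet environment are transient in dimension $d\ge3$. \emph{Probab. Theory Related Fields}, 151:297--317, 2011.

\bibitem{Sta} J.~Stallings. \emph{Group theory and three-dimensional manifolds}. Yale University Press, 1971.

\bibitem{Szn} A.-S. Sznitman. Vacant set of random interlacements and percolation. \emph{Ann. of Math.}, 171:2039--2087, 2010.

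\bibitem{V} S.~Volkov. Excited random walk on trees. \emph{Electron. J. Probab.}, 8:no. 23, 2003.

\bibitem{Wal} P.~Walters. \emph{An introduction to ergodic theory}. Springer, 1982.

\bibitem{Woess} W.~Woess. \emph{Random walks on infinite graphs and groups}. Cambridge University Press, 2000.

\bibitem{Z05} M.~P.~W. Zerner. Multi-excited random walks on integers. \emph{Probab. Theory Related Fields}, 133:98--122, 2005.

\bibitem{Z06} M.~P.~W. Zerner. Recurrence and transience of excited random walks on $\mathbb Z^d$ and strips. \emph{Electron. Comm. Probab.}, 11:118--128, 2006.

\end{thebibliography}
\end{document}
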